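\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Normal models of abelian surfaces]{Normal models in $\PP^3$ for all principally polarized abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lazarsfeld and Moretti found a one-parameter family of genus two Jacobians that are birational to surfaces in $\PP^3$ with only isolated singularities. We prove that every abelian surface with a polarization of type $(1,1)$ or $(1,2)$ has such a model. Hence every abelian surface has one up to isogeny. We also show that a very general abelian surface with a polarization of large degree has no model that can be resolved by blowing up points and rational curves.
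\end{abstract}

\maketitle

\section*{Introduction}

This note constructs normal birational models in $\PP^3$ for two complete three-dimensional families of complex abelian surfaces.

By a \emph{normal model} of a surface $X$ we mean a surface $S\subseteq\PP^3$, birational to $X$, with only isolated singularities. Whether an abelian surface can have one was an open question for a long time (cf.\ \cite{NU}). Chen, Lazarsfeld and Moretti \cite{CLM1} gave the first examples: the self-products of the elliptic curves with $j=0$ and $j=1728$, and a one-parameter family of Jacobians through that of $y^2=x^5+1$. In a sequel \cite{CLM2} they show that some surfaces have no normal model, and they leave the case of abelian surfaces open.

Our main result is the following.

\begin{theoremalpha}\label{ThmA}
Every principally polarized abelian surface is birational to a normal surface in $\PP^3$. That is, the Jacobian of any smooth curve of genus two has a normal model, and so does the product of any two elliptic curves.
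\end{theoremalpha}

\noindent For a general curve of genus two the model has degree $18$. Since every abelian surface is isogenous to a principally polarized one, it follows that \emph{every isogeny class of abelian surfaces contains a member with a normal model}. The method also handles the next polarization type.

\begin{theoremalpha}\label{ThmB}
Every abelian surface with a polarization of type $(1,2)$ is birational to a normal surface in $\PP^3$.
\end{theoremalpha}

One would like to know whether \emph{all} abelian surfaces have normal models, and we are not able to decide this. We do show that for large polarizations the singularities of such a model would have to be complicated.

\begin{theoremalpha}\label{ThmC}
There is an integer $d_0$ with the following property. If $A$ is a very general abelian surface of type $(1,d)$ with $d\ge d_0$, then no smooth projective rational threefold with $b_3=0$ contains a smooth surface birational to $A$.
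\end{theoremalpha}

\noindent In particular, $A$ is not birational to a surface in $\PP^3$ that can be made smooth by successively blowing up the ambient space along points and smooth rational curves. This rules out, for instance, surfaces having only ordinary multiple points, of any degree.

The constructions start from an observation in \cite{CLM1}: a normal surface given by a monic equation over $\PP^2$ has a normal model. There the equations come from cyclic coverings and their deformations. Here we write the abelian surface as a triple covering of $\PP^1\times\PP^1$, in general not Galois. The resulting cubic equation has a double curve, which lies over a section $\Gamma$ of one of the rulings. The key point is that there are a few special places where one can perform elementary transformations without creating new singular curves. There are just enough of these to make $\Gamma^2$ negative. Then $\Gamma$ can be contracted, and the double curve disappears.

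That these abelian surfaces are triple planes is not new. It is due to Tokunaga and Yoshihara \cite{TY} for type $(1,2)$, and to Huang, Jiang and Yang \cite{HJY} in the principally polarized case, where products were also treated by Y.~Lee (see \cite{HJY}). The coverings in \cite{HJY} use a $3$-torsion point, as ours do. What we add is a single generator for the integral closure along every curve of a suitable plane. Equation \eqref{X} below was suggested by the transfer matrices of the periodic relativistic Toda lattice with three particles, and the pencil of genus three curves behind \S\ref{S3} goes back to Barth \cite{Barth}.

Section \ref{S1} gives a criterion for the existence of normal models, and applies it to products of elliptic curves. Section \ref{S2} treats Jacobians and completes the proof of Theorem \ref{ThmA}. Theorems \ref{ThmB} and \ref{ThmC} are proved in \S\ref{S3} and \S\ref{S4}.

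\section{Monic coverings and normal surfaces}\label{S1}

\subsection{Generalities on monic coverings}

Let $Y$ be a smooth projective rational surface, and let $F\in\CC(Y)[z]$ be irreducible of degree $n\ge2$. The equation $F=0$ defines a surface up to birational equivalence. By a \emph{valuation} we mean $v=\ord_D$ for a curve $D$ on some smooth model of $Y$. We write $\OO_v$ for its local ring and $t$ for a uniformizer.

A \emph{local form} of $F$ at $v$ is a polynomial
\[
G(Z)\ =\ \gamma\cdot F(\alpha Z+\beta)\ \in\ \OO_v[Z]\qquad(\alpha,\gamma\in\CC(Y)^*,\ \beta\in\CC(Y))
\]
whose leading coefficient is a unit. We call $F$ \emph{good} at $v$, or along $D$, if it has a local form for which $\OO_v[Z]/(G)$ is regular. Equivalently, the integral closure of $\OO_v$ in $\CC(Y)[z]/(F)$ is generated by an affine function of $z$. This condition does not change if $z$ is multiplied by an element of $\CC(Y)^*$.

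\begin{lemma}\label{Tests}
The polynomial $F$ is good at $v$ in each of the following cases.
\begin{enumerate}
\item[(a)] There is a local form whose reduction mod $t$ has distinct roots.
\item[(b)] There is a local form $G$ whose reduction has no multiple root other than $0$, and $v(G(0))=1$.
\item[(c)] $v=\ord_D$, where $D$ meets an open set $U\subseteq Y$ on which the coefficients of $F$ are regular and the leading one is invertible, and $\{F=0\}\subseteq U\times\AAA^1$ has finitely many singular points.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\OO_v[Z]/(G)$ is \'etale over $\OO_v$ at the simple roots of the reduction. In (b) it is also regular at $(t,Z)$, since $G\notin(t,Z)^2$. In (c) its local rings are those of $\{F=0\}$ at generic points of curves.
\end{proof}

In checking (a) we will use the following fact.
\begin{quote}
$(*)$ If $A,B\in\CC[Z]$ are non-zero and have no common multiple root, and $\Theta$ is transcendental over $\CC$, then $A+\Theta B$ has no multiple root.
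\end{quote}
This is clear if $A$ and $B$ are proportional. Otherwise a multiple root is a zero of $A'B-AB'\neq0$. It therefore lies in $\CC$, and so is a multiple root of both $A$ and $B$.

\subsection{Construction of normal surfaces}

The substitution in the next proof is taken from \cite[Proposition 1.6 and Remark 1.7]{CLM1}.

\begin{proposition}\label{Plane}
If $Y=\PP^2$ and $F$ is good along every curve, then $\{F=0\}$ has a normal model.
\end{proposition}

\begin{proof}
We may assume that $F=z^n+a_2z^{n-2}+\dots+a_n$, so that $z$ has trace zero. The trace of an integral element is integral. So for each curve $D$, with uniformizer $t$, there is an integer $n_D$ such that $t^{n_D}z$ generates the integral closure of the local ring of $D$. We can take $n_D=0$ for almost all $D$. Let $h$ be a homogeneous rational function with divisor $\sum n_DD$, and put
\begin{equation}\label{b}
b\ =\ \deg h\ =\ \sum n_D\deg D .
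\end{equation}
Then $A_j=h^ja_j$ has no poles, so it is a form of degree $jb$. We have $b\ge1$, because otherwise all the $A_j$ are constant and $F$ splits. The element $T=hz$ satisfies
\[
T^n+A_1T^{n-1}+\dots+A_n\ =\ 0 .
\]
This equation defines a surface $V\subseteq\PP(1,1,1,b)$ which is finite over $\PP^2$ and regular over the generic point of every curve. So $V$ has finitely many singular points. If $b=1$ we are done.

Assume that $b\ge2$. After adding a general form of degree $b$ to $T$, we may suppose by Bertini's theorem that $V\cap\{T=0\}$ is smooth, i.e.\ that $\{A_n=0\}$ is a smooth plane curve. Choose a form $Q$ of degree $b-1$ whose zero locus is transverse to this curve, and let $S\subseteq\PP^3$ be the surface of degree $nb$ given by
\[
\Phi\ =\ (wQ)^n+A_1(wQ)^{n-1}+\dots+A_n\ =\ 0 .
\]
Where $Q\ne0$, it is isomorphic to an open subset of $V$. At a point of $S$ with $Q=0$, other than the vertex where only $w$ is non-zero, we have $A_n=0$ and
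$d\Phi=dA_n+wA_{n-1}\,dQ\ne0$.
Hence $S$ has isolated singularities and is birational to $V$.
\end{proof}

We will apply this in the following form, which allows one bad curve.

\begin{proposition}\label{Ruled}
Let $Y\to\PP^1$ be a $\PP^1$-bundle with a section $\Gamma$ such that $\Gamma^2<0$. If $F$ is good along every curve in $Y$ other than $\Gamma$, then $\{F=0\}$ has a normal model.
\end{proposition}

\begin{proof}
Choose a point off $\Gamma$ near which the coefficients of $F$ are regular, and its leading coefficient and discriminant are invertible. Blow up this point and contract the proper transform of the fibre through it. This elementary transformation raises $\Gamma^2$ by one, and $F$ is good along the new fibre by Lemma \ref{Tests}(a). Repeating, we may assume that $\Gamma^2=-1$. Now contract $\Gamma$ and apply Proposition \ref{Plane}.
\end{proof}

To make $\Gamma^2$ negative in the first place, we use elementary transformations centered on $\Gamma$. Given $p\in\Gamma$, let $t$ be a local coordinate on the base $\PP^1$ vanishing at $p$, and let $\delta$ be a local equation of $\Gamma$. Perform $j$ successive elementary transformations at the point of $\Gamma$ over $t=0$. This lowers $\Gamma^2$ by $j$, and it replaces the fibre through $p$ by a curve with coordinate $\theta=\delta/t^j$. We denote the valuation of that curve by $v_{p,j}$. To compute with $v_{p,j}$ one substitutes $\delta=\theta t^j$. Then $t$ is a uniformizer and the residue field is $\CC(\theta)$.

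\subsection{First application: products of elliptic curves}\label{Products}

For $\lambda\ne0,\frac1{27}$, the affine curve
\[
E_\lambda:\quad b_1+b_2+b_3=1,\qquad b_1b_2b_3=\lambda
\]
is an open subset of the elliptic curve $y^2+xy+\lambda y=x^3$. Its $j$-invariant is $(1-24\lambda)^3/\lambda^3(1-27\lambda)$, which takes every value. So it suffices to treat $E_\lambda\times E_{\lambda\mu}$, with coordinates $b_i$ on the first factor and $a_i$ on the second. Put
\[
r=a_1/b_1,\qquad s=a_2/b_2,\qquad e=rs/b_3 .
\]
Then $a_3=\mu b_3/rs$, and the two linear equations are equivalent, for $r\neq s$, to
\[
(r-s)\,b_1=1-s+\Big(s-\frac{\mu}{rs}\Big)b_3,\qquad (s-r)\,b_2=1-r+\Big(r-\frac{\mu}{rs}\Big)b_3 .
\]
The equation $b_1b_2b_3=\lambda$ becomes $F(e)=0$, where
\[
F\ =\ \lambda(r-s)^2e^3+rs\big((1-s)e+rs^2-\mu\big)\big((1-r)e+r^2s-\mu\big).
\]
Take $Y=\PP^1_r\times\PP^1_s$, ruled over $\PP^1_r$, and let $\Gamma$ be the diagonal. Thus $\Gamma^2=2$.

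Over $U=\{rs(r-s)\ne0\}\subseteq\AAA^2$, these formulas identify $\{F=0,\ e\ne0\}$ with an open subset of $E_\lambda\times E_{\lambda\mu}$. Moreover $F(0)=rs(rs^2-\mu)(r^2s-\mu)$ is square-free. So $F$ is irreducible, and it is good along the curves meeting $U$ by Lemma \ref{Tests}(c). Along $r=0$ and $s=0$ it is good by Lemma \ref{Tests}(b). Exchanging the two factors replaces $(r,s,e)$ by $(1/r,1/s,e/\mu rs)$, so $F$ is also good along $r=\infty$ and $s=\infty$.

We claim that $F$ is good at $v_{p,1}$ for the three points $p=(0,0)$, $(\infty,\infty)$ and $(1,1)$ of $\Gamma$. At $(0,0)$, put $r=t$ and $s=(1+\theta)t$. Then $F/t^2$ reduces to
\[
\lambda\theta^2e^3+(1+\theta)(e-\mu)^2,
\]
which has distinct roots by $(*)$. The point $(\infty,\infty)$ follows by symmetry. At $(1,1)$, put $r=1+t$ and $s=1+(1+\theta)t$. If $\mu\ne1$, then $tF(Z/t)$ is an Eisenstein polynomial and Lemma \ref{Tests}(b) applies. If $\mu=1$, then $F/t^2$ reduces to
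\[
\lambda\theta^2e^3+\big((1+\theta)e-3-2\theta\big)(e-3-\theta).
\]
At $\theta=-1$ this is $\lambda e^3-e+2$, with discriminant $4\lambda(1-27\lambda)\neq0$. So Lemma \ref{Tests}(a) applies, and the claim is proved.

After these three elementary transformations $\Gamma^2=-1$. By Proposition \ref{Ruled}, every product of two elliptic curves has a normal model.

\section{Genus two Jacobians}\label{S2}

In this section $C$ is any smooth curve of genus two. We follow the pattern of \S\ref{Products}, with the roots of a cubic form $P$ in place of $0,1,\infty$.

\subsection{Set-up: $C$ and its Jacobian}

Write $C$ as $\eta^2=f$, with $f$ a square-free binary sextic. It is classical (cf.\ \cite[Lemma 3]{BFT}) that one can express
\begin{equation}\label{PQ}
f\ =\ P^2+4Q^3,\qquad \deg P=3,\quad\deg Q=2 .
\end{equation}
Indeed, take a point $[D-K_C]$ of order three, with $D$ effective. The section of $3K_C$ with divisor $3D$ is not a cubic form, for otherwise $D$ would be invariant under the hyperelliptic involution and $2D\sim2K_C$. So we may write it as $\eta-P$, and taking norms gives \eqref{PQ}. Since $f$ is square-free, $P$ and $Q$ are non-zero and coprime. Putting $y=(\eta+P)/2$, the curve becomes
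\[
C:\quad y^2-Py-Q^3=0 .
\]

Let $X\subseteq\AAA^6$ be the scheme of triples of binary linear forms $\ell_1,\ell_2,\ell_3$ satisfying
\begin{equation}\label{X}
\ell_1\ell_2\ell_3+Q\cdot(\ell_1+\ell_2+\ell_3)\ =\ P .
\end{equation}

\begin{lemma}\label{XLemma}
The scheme $X$ is smooth of pure dimension two. The open subset where $\ell_1\ell_2$ is coprime to $Q$ admits an injective morphism to $\Sym^2C$.
\end{lemma}

\begin{proof}
Put $u_i=\ell_j\ell_k+Q$ for $\{i,j,k\}=\{1,2,3\}$. The differential of the left side of \eqref{X} is $(\dot\ell_i)\mapsto\sum u_i\dot\ell_i$. It is surjective onto the space of cubic forms unless the $u_i$ have a common zero. Suppose that they have one, and evaluate at it, using an affine coordinate. If $Q=0$, then two of the $\ell_i$ vanish, so $P=0$, which is impossible. If $Q\ne0$, the $\ell_i$ take a common value $l$. Then $Q=-l^2$, $P=-2l^3$ and $P'=3lQ'$. This gives $f=f'=0$, which is again impossible.

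For the second statement, set $u=u_3=\ell_1\ell_2+Q$, which is non-zero and coprime to $Q$. We have $P\equiv Q(\ell_1+\ell_2)\pmod u$. So $y=Q\ell_2$ satisfies
\[
y(P-y)\ \equiv\ Q^2\ell_1\ell_2\ \equiv\ -Q^3\pmod u ,
\]
and $D=\{u=0,\ y=Q\ell_2\}$ is a divisor of degree two on $C$. A linear form is determined by its restriction to the length two scheme $\{u=0\}$. Hence $D$ determines $\ell_2=y/Q$ and $\ell_1=(P-y)/Q$, and then \eqref{X} determines $\ell_3$.
\end{proof}

\subsection{The triple covering}

Fix an affine coordinate $x$ on $\PP^1$, regard the forms as polynomials in $x$, and put $\varphi=P/Q$. Note that $\varphi$ is not a polynomial of degree $\le1$. Write
\[
\ell_1=a(x-r),\qquad\ell_2=b(x-s),\qquad e=ab .
\]
We work first over $U=\{(r-s)Q(r)Q(s)\ne0\}\subseteq\AAA^2$. Let $N(x)$ be the polynomial of degree $\le1$ that agrees with $\varphi$ at $r$ and $s$, and define a polynomial $m(x)\neq0$ of degree $\le1$ by
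\[
P-QN\ =\ (x-r)(x-s)\,m(x).
\]
In terms of divided differences,
\begin{equation}\label{m}
m(r)=Q(r)\,\varphi[r,r,s],\qquad m(s)=Q(s)\,\varphi[r,s,s].
\end{equation}
Equation \eqref{X} is equivalent to $\ell_1+\ell_2+\ell_3=N$ and $e\ell_3=m$. Evaluating the first of these at $r$ and $s$ gives
\begin{equation}\label{ab}
b(r-s)=\varphi(r)-\frac{m(r)}e,\qquad a(s-r)=\varphi(s)-\frac{m(s)}e .
\end{equation}
Multiplying, we find that $F(e)=0$, where
\begin{equation}\label{F}
F\ =\ (r-s)^2e^3+\big(\varphi(r)e-m(r)\big)\big(\varphi(s)e-m(s)\big).
\end{equation}
Conversely, given a root $e\ne0$ of $F$, we recover a point of $X$ from \eqref{ab} and $\ell_3=m/e$. Thus $\{F=0,\ e\ne0\}\subseteq U\times\AAA^1$ is isomorphic to an open subset of $X$. It is dense in $\{F=0\}$, since $m(r)m(s)$ is not identically zero. By Lemma \ref{XLemma} it is smooth and injects into the irreducible surface $\Sym^2C$. Hence $F$ is irreducible, and $\{F=0\}$ is birational to $\Jac(C)$.

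As before, let $Y=\PP^1_r\times\PP^1_s$, with diagonal $\Gamma$. A projective change of the coordinate $x$ multiplies $e$ by an element of $\CC(Y)^*$. So in testing goodness at a valuation we may assume that its center meets $\AAA^2$.

\begin{lemma}\label{OffDiag}
The polynomial \eqref{F} is good along every curve in $Y$ other than $\Gamma$.
\end{lemma}

\begin{proof}
Over $U$, a singular point of $\{F=0\}$ must have $e=0$. Then
\[
m(r)m(s)=0,\qquad\varphi(r)m(s)+\varphi(s)m(r)=0 .
\]
Since $m\ne0$, the values $m(r)$ and $m(s)$ do not both vanish. So, up to symmetry, $m(r)=\varphi(r)=0$. There are finitely many such $r$. For each of them $\varphi[r,r,s]$ vanishes for only finitely many $s$, because $\varphi$ is not linear. So Lemma \ref{Tests}(c) applies to the curves meeting $U$.

By symmetry it remains to treat a curve $r=q$, where $q$ is a root of $Q$, of multiplicity $k\ge1$ say. Along it $\varphi(r)$ has a pole of order $k$. By \eqref{m}, $m(r)$ has a simple pole, and $m(s)/\varphi(r)$ reduces to $Q(s)/(q-s)^2$. Therefore $F(\varphi(r)Z)/\varphi(r)^3$ reduces to
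\[
Z\Big((q-s)^2Z^2+\varphi(s)Z-\frac{Q(s)}{(q-s)^2}\Big).
\]
The quadratic factor has non-zero constant term, and its discriminant is $f(s)/Q(s)^2\ne0$. So Lemma \ref{Tests}(a) applies.
\end{proof}

\subsection{Contracting the diagonal}

The next Lemma supplies the elementary transformations.

\begin{lemma}\label{Diag}
Let $\rho$ be a root of $P$ of multiplicity $k$, and let $p=(\rho,\rho)\in\Gamma$. If $k=1$, then $F$ is good at $v_{p,1}$. If $k\ge2$, then $F$ is good at $v_{p,k+1}$.
\end{lemma}

\begin{proof}
We may take $\rho=0$. Then $Q(0)\neq0$, and we expand $\varphi=c_1x+c_2x^2+c_3x^3+\cdots$. Put $r=t$ and $s=t+\theta t^j$, where $j=1$ if $k=1$ and $j=k+1$ otherwise.

\smallskip\noindent\emph{Case 1: $k=1$ and $c_2\ne0$.} Here $\varphi(r)$ and $\varphi(s)$ are divisible by $t$, while $m(r)$ and $m(s)$ reduce to $Q(0)c_2\ne0$. So
\[
tF(Z/t)\ =\ \theta^2Z^3+t\Big(\frac{\varphi(r)}tZ-m(r)\Big)\Big(\frac{\varphi(s)}tZ-m(s)\Big)
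\]
is an Eisenstein polynomial, and Lemma \ref{Tests}(b) applies.

\smallskip\noindent\emph{Case 2: $k=1$ and $c_2=0$.} Then $P=c_1xQ+\gamma x^3$ with $\gamma=Q(0)c_3$, and $\gamma\ne0$ since $P$ is coprime to $Q$. Modulo $t^2$ we have $m(r)\equiv\gamma(2r+s)$ and $m(s)\equiv\gamma(r+2s)$. So $F/t^2$ reduces to
\[
\theta^2e^3+\big(c_1e-\gamma(3+\theta)\big)\big(c_1(1+\theta)e-\gamma(3+2\theta)\big).
\]
At $\theta=-1$ this is $e^3-\gamma c_1e+2\gamma^2$, with discriminant $4\gamma^3(c_1^3-27\gamma)$. If this vanished, then writing $c_1=3c$ we would have $\gamma=c^3$ and
\[
f\ =\ (Q+c^2x^2)^2\,(4Q+c^2x^2),
\]
whereas $f$ is square-free. So Lemma \ref{Tests}(a) applies.

\smallskip\noindent\emph{Case 3: $k=2$ or $3$.} Now $\varphi(r)$ and $\varphi(s)$ both have leading term $c_kt^k$. Also $m(r)$ and $m(s)$ both have leading term $\gamma t^{k-2}$, where $\gamma=\binom k2Q(0)c_k\neq0$. So $t^{4-2k}F(Z/t^2)$ reduces to
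\[
\theta^2Z^3+(c_kZ-\gamma)^2 ,
\]
which has distinct roots by $(*)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{ThmA}]
A principally polarized abelian surface is either a product of elliptic curves, which was treated in \S\ref{Products}, or a Jacobian. In the latter case, if $P$ has three simple roots, perform one elementary transformation at each corresponding point of $\Gamma$. If $P$ has a root of multiplicity $k\ge2$, perform $k+1\ge3$ of them at that root. Either way $\Gamma^2$ drops from $2$ to a negative number. By Lemmas \ref{OffDiag} and \ref{Diag}, $F$ is good along all other curves of the new ruled surface. Proposition \ref{Ruled} finishes the proof.
\end{proof}

\begin{remark}
For general $P$ and $Q$, all three roots fall under Case 1, and we can compute the integer $b$ of \eqref{b}. A general line in the final plane is the graph of a degree two map $r\mapsto s$ through the three points $(\rho,\rho)$. We have $n_D=1$ along the four curves $Q(r)Q(s)=0$ and the three new fibres, and $n_D=-1$ along $r=\infty$ and $s=\infty$. Hence $b=(2-1)\cdot1+(2-1)\cdot2+3=6$, and the normal model has degree $18$.
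\end{remark}

\section{Polarizations of type $(1,2)$}\label{S3}

Let $(B,L)$ be a polarized abelian surface of type $(1,2)$. In view of \S\ref{Products}, we assume that $B$ is not a product of elliptic curves.

\subsection{Set-up: $B$ as a double covering}

\begin{lemma}
The surface $B$ is an \'etale double covering of the Jacobian of a smooth curve of genus two.
\end{lemma}

\begin{proof}
For each of the three non-zero points $\tau$ in the kernel of the polarization, $L$ descends to a principal polarization on $B/\langle\tau\rangle$. Suppose that this is a product polarization, and let $E,E'\subseteq B$ be the preimages of the two axes. Then $E+E'\equiv L$ and $E\cdot E'=2$. Since $B$ is not a product, no two elliptic curves in $B$ have intersection number one. Hence $E$ and $E'$ are connected, and $E\cap E'=\{0,\tau\}$.

Suppose that a second point $\tau_1$ gives curves $E_1,E_1'$ in the same way. As $E_1\cdot(E+E')=2$ and neither summand is $1$, we may assume that $E_1\cdot E=0$. Then $E_1=E$, so $E_1'=E'$ and $\tau_1=\tau$. Thus at least two of the three quotients are Jacobians.
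\end{proof}

The covering $B\to\Jac(C)$ corresponds to a difference of two Weierstrass points of $C$. Placing these over $x=0$ and $x=\infty$ and rescaling, we can write
\[
C:\quad y^2=x^3\varphi(x),\qquad\varphi=x^2+\alpha x+\lambda+\beta x^{-1}+x^{-2}.
\]
Then $\CC(B)$ is obtained from $\CC(\Sym^2C)$ by adjoining $\sigma=\sqrt{x_1x_2}$.

By \cite[Chapter IIIa]{Mumford}, the complement of a theta divisor in $\Jac(C)$ is the scheme of pairs $(u,v)$, with $u$ monic of degree two and $v\in\CC[x]/(u)$ satisfying $v^2=x^3\varphi$. Where $u(0)\ne0$, we pass to $B$ and write
\[
u=x^2-\sigma wx+\sigma^2,\qquad v=x\Big(\frac{p+q}2\,x+\sigma\,\frac{p-q}2\Big).
\]
Put $x=\sigma\xi$, so that $\xi+\xi^{-1}=w$ modulo $u$. The condition on $v$ reads
\[
\frac\sigma4\Big((p+q)^2\xi+2(p^2-q^2)+(p-q)^2\xi^{-1}\Big)\ \equiv\ \varphi(\sigma\xi)\pmod u .
\]
Set
\[
h_\pm=\sigma^2\pm\sigma^{-2},\qquad g_\pm=\alpha\sigma\pm\beta\sigma^{-1},\qquad R(w)=2h_+(w^2-2)+2g_+w+4\lambda .
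\]
Comparing coefficients in the basis $1,\ \xi-\xi^{-1}$ of $\CC[x]/(u)$, we see that an open subset of $B$ is given by $\sigma\neq0$ and
\[
\sigma pq=h_-w+g_-,\qquad\sigma p^2(w+2)+\sigma q^2(w-2)=R(w).
\]
Where $q\ne0$ we can eliminate $p$. Writing $\nu=\sigma q^2$, we arrive at $F(w)=0$, where
\[
F\ =\ (h_-w+g_-)^2(w+2)+\nu^2(w-2)-\nu R(w).
\]

\subsection{Proof of Theorem \ref{ThmB}}

Take $Y=\PP^1_\sigma\times\PP^1_q$, ruled over $\PP^1_\sigma$, and let $\Gamma=\{q=0\}$. Thus $\Gamma^2=0$. Over $\{\sigma q(\sigma^4-1)\ne0\}\subseteq\AAA^2$, the surface $F=0$ is an open subset of $B$. So $F$ is irreducible, and it is good along the curves meeting this open set. The remaining curves other than $\Gamma$ are treated as follows.

\smallskip\noindent\emph{The curve $q=\infty$.} Here $F(\nu Z)/\nu^3$ reduces to $Z(h_-^2Z^2-2h_+Z+1)$. The quadratic factor has discriminant $16$, so $F$ is good.

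\smallskip\noindent\emph{The fibre $\sigma=\infty$.} Put $t=1/\sigma$, so that $\nu=q^2/t$. Then
\[
t^4F=\big((1-t^4)w+\alpha t-\beta t^3\big)^2(w+2)+t^2q^4(w-2)-tq^2\big(2(w^2-2)+O(t)\big).
\]
This reduces to $w^2(w+2)$, and its constant term is $4tq^2+O(t^2)$. So $F$ is good by Lemma \ref{Tests}(b).

\smallskip\noindent\emph{The fibre $\sigma=0$.} Perform an elementary transformation at $(0,\infty)$, which raises $\Gamma^2$ by one. The new fibre has coordinate $\theta=\sigma q$, and $\nu=\theta^2/\sigma$. Just as in the previous case, $\sigma^4F$ reduces to $w^2(w+2)$ and has constant term $4\sigma\theta^2+O(\sigma^2)$. So $F$ is good along the new fibre.

\smallskip\noindent\emph{The four fibres $\sigma=\sigma_0$, where $\sigma_0^4=1$.} Perform an elementary transformation at $(\sigma_0,0)\in\Gamma$. Thus we put $t=\sigma-\sigma_0$ and $q=\theta t$. Then $h_-$ vanishes to order one, $\nu$ vanishes to order two, and $h_+$ is a unit.

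Suppose first that $g_-(\sigma_0)\ne0$. In terms of $Z=h_-w+g_-$ we have
\[
h_-F=Z^2(Z-g_-+2h_-)+\nu^2(Z-g_--2h_-)-\frac\nu{h_-}\Big(2h_+(Z-g_-)^2+O(t)\Big).
\]
This reduces to $Z^2(Z-g_-(\sigma_0))$, and its constant term vanishes to order exactly one. So Lemma \ref{Tests}(b) applies.

Suppose next that $g_-(\sigma_0)=0$. Let $h'\neq0$ and $g'$ be the derivatives of $h_-$ and $g_-$ at $\sigma_0$, and let $R_0$ be the value of $R$ there. Then $F/t^2$ reduces to
\[
(h'w+g')^2(w+2)-\sigma_0\theta^2R_0(w).
\]
In this case $R_0(\xi+\xi^{-1})=4\varphi(\sigma_0\xi)$, so $R_0$ has distinct roots because $C$ is smooth. By $(*)$, Lemma \ref{Tests}(a) applies.

\smallskip
We have reached a ruled surface on which $\Gamma^2=0+1-4=-3$, and $F$ is good along every other curve. Theorem \ref{ThmB} follows from Proposition \ref{Ruled}. \qed

\section{Large polarizations}\label{S4}

Finally we prove Theorem \ref{ThmC}. The idea is that the surface must move in a pencil, which gives a rational curve in a moduli space of abelian surfaces. Besides the minimal model program and log abundance for threefolds \cite{KM,KMM}, we use two results.
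\begin{enumerate}
\item[(I)] There is an integer $k_0$ such that $h^0(k_0(K_W+S))\ge2$ whenever $(W,S)$ is a projective log canonical threefold pair with $S$ reduced and $\kappa(K_W+S)\ge1$. This is a special case of the effective log Iitaka fibration theorem in dimension three \cite{CHL}.
\item[(II)] For $d>36$, the moduli space $\mathcal A_{1,d}$ of abelian surfaces of type $(1,d)$ has positive geometric genus \cite{Gritsenko}. In particular, no rational curve passes through a very general point of it.
\end{enumerate}
Set $d_0=36k_0$, and let $(A,L)$ be very general of type $(1,d)$ with $d\ge d_0$. Suppose that $W$ is a smooth projective rational threefold with $b_3(W)=0$, and that $i:S\hookrightarrow W$ is a smooth surface with a birational morphism $\pi:S\to A$.

\subsection{The normal bundle}

For $\omega\in H^1(S,\CC)$ we have $c_1(S|_S)\cup\omega=i^*i_*\omega=0$, since $i_*\omega\in H^3(W,\CC)=0$. So the class $\pi_*c_1(S|_S)\in H^2(A,\CC)$ annihilates $H^1(A,\CC)$, and therefore
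\begin{equation}\label{N}
\pi_*(S|_S)\ \equiv\ 0 .
\end{equation}

\subsection{A minimal model}

As $H^1(W,K_W)=0$, the $2$-form on $S$ lifts to a section of $K_W+S$. So the $(K_W+S)$-minimal model program ends with a map $\phi:W\dashrightarrow W'$ to a $\mathbf Q$-factorial pair $(W',S')$ with $K_{W'}+S'$ semiample. The surface $S$ is not contracted, since it is not uniruled.

Each intermediate pair $(W_i,S_i)$ is therefore canonical. It follows that $S_i$ is normal with rational singularities, and that $W_i$ is smooth at the generic point of every curve in $S_i$ \cite[Theorem 4.5]{KM}. Hence $S_i\dashrightarrow A$ is a morphism, and $(K_{W_i}+S_i)|_{S_i}=K_{S_i}$. Since $K_{S'}$ is nef, we get $S'=A$. Flipping curves are rational, while $A$ contains no rational curves. So $\phi$ is a morphism at the generic point of every curve in $S$ that is not $\pi$-exceptional.

Note also that $W'$ is smooth along $S'$. Indeed, a local index one cover for $S'$ restricts to a normal connected cover of the smooth germ $S'$ which is \'etale in codimension one, and hence trivial. So the smooth divisor $S'$ is Cartier.

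\subsection{The fibration}

Let $g:W'\to Z$ be the contraction defined by $K_{W'}+S'$. If $Z$ were a point, the effective divisor $K_{W'}+S'$ would be zero. Then $H^1(\OO_{S'})$ would sit between $H^1(\OO_{W'})=0$ and $H^2(K_{W'})=0$, which is absurd. So $\dim Z\ge1$. Since $K_{S'}=0$, the image $g(S')$ is a point $z$.

Pull back a hyperplane section $H\subseteq Z$ through $z$ to a divisor $jS'+R'\in|k(K_{W'}+S')|$, with $S'\not\subseteq R'$. Let $jS+R\in|k(K_W+S)|$ be the corresponding divisor on $W$. By \eqref{N} we have $\pi_*(R|_S)\equiv0$, so $R$ meets $S$ only along $\pi$-exceptional curves. Moreover $R\ge\phi^*R'$ wherever $\phi$ is a morphism. Hence $R'$ contains no curve of $S'$, and so it is disjoint from $S'$.

Thus $S'$ is a connected component of $g^{-1}(H)$. If $\dim Z\ge2$ this is impossible, since then $H$ is connected of positive dimension and $g$ has connected fibres. So $Z=\PP^1$ and $g^*z=mS'$ for some $m\ge1$. A local base change of order $m$, followed by normalization, gives a smooth family whose central fibre is a connected \'etale cover $\psi:A'\to A$ of degree $m$. In particular the general fibre $G$ of $g$ is an abelian surface.

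Write $K_{W'}+S'\equiv cG$. By (I) we have $k_0c\ge1$. On the other hand $W'$ is rational with canonical singularities, so $K_{W'}\equiv(c-\frac1m)G$ is not pseudoeffective. Hence $c<1/m$, and $m<k_0$.

\subsection{Conclusion}

The surface $A'$ has Picard number one. Let $L'$ be its primitive polarization, of type $(1,d')$, and write $\psi^*L\equiv aL'$. Then $a^2d'=md$. Also $a$ divides $m$, because $mL\equiv a\,\psi_*L'$. So $d'\ge d/m>36$.

Since $A$ is very general, $A'$ is a very general point of $\mathcal A_{1,d'}$. An ample class on $W'$ polarizes the smooth fibres of $g$, and gives a rational map $\PP^1\dashrightarrow\mathcal A_{1,d'}$ sending $z$ to $[A']$. By (II) this map is constant. So the monodromy of $g$ on $H^1(G)$ lies in $\operatorname{Aut}(A',L')=\{\pm1\}$, and it acts trivially on $H^2(G)$. By the global invariant cycle theorem \cite[4.1.1]{Deligne}, the $2$-form on $G$ extends to a resolution of $W'$. This contradicts the rationality of $W'$, and proves Theorem \ref{ThmC}. \qed

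\end{document}
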